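\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\NN}{\mathcal N}

\begin{document}
\title[Hartree-Fock equations in modulation spaces]{A short proof of global well-posedness for the Hartree-Fock equations in modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhimani, Grillakis and Okoudjou proved that the Hartree-Fock equations and their reduced version are globally well-posed for large data in a range of modulation spaces. We prove their theorem in full by one contraction argument and conservation of mass. The contraction is run in an equivalent norm, adapted to the datum, which makes the time of existence depend only on the $L^2$ norm. No $L^2$ Cauchy theory, blow-up criterion or Gronwall argument is needed. The same proof covers the weighted spaces and the harmonic potential.
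\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Description of the Problem}

\subsection{Motivation}
The time-dependent Hartree-Fock equations approximate the dynamics of $N$ interacting fermions by a system for $N$ orbitals. Each orbital moves in the mean field of all the particles, and antisymmetry of the wave function adds an exchange term. The Cauchy theory in Sobolev spaces goes back to Chadam and Glassey \cite{CG}. For the models that lead to fractional dispersion and to confining potentials, see \cite[\S1.1]{BGO}.

The modulation spaces $M^{p,q}_s$ contain rough data and are preserved by the linear flow even when $p\ne2$. Their norms are not conserved, so the passage from local to global solutions requires an argument. We show that for the Hartree-Fock equations a change of norm is enough.

\subsection{Hartree-Fock equations}
Let $d,N\ge1$ and $K(x)=\kappa|x|^{-\gamma}$, with $\kappa\in\R$ and $0<\gamma<d$. Let $\omega(D)$ be the Fourier multiplier with real symbol $\omega$. The Hartree-Fock equations for $\psi=(\psi_1,\dots,\psi_N):\R\times\R^d\to\C^N$ are
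\begin{equation}\label{HF}
i\partial_t\psi_k=\omega(D)\psi_k-\sum_{l=1}^N(K*|\psi_l|^2)\psi_k+\sum_{l=1}^N\big(K*(\overline{\psi_l}\psi_k)\big)\psi_l,\qquad \psi(0)=\psi_0 .
\end{equation}
Dropping the exchange term gives the reduced equations
\begin{equation}\label{RHF}
i\partial_t\psi_k=\omega(D)\psi_k-\sum_{l=1}^N(K*|\psi_l|^2)\psi_k,\qquad \psi(0)=\psi_0 .
\end{equation}
Solutions are understood in the sense of Duhamel's formula. The data are taken in one of the spaces
\begin{equation}\label{X}
X=\begin{cases}
M^{p,q}(\R^d), & 1\le p\le2,\quad 1\le q\le q_\gamma:=\frac{2d}{d+\gamma},\\[2pt]
M^{p,1}_s(\R^d), & 1\le p<\frac d{d-\gamma},\quad s\ge0 .
\end{cases}
\end{equation}
In \cite{BGO} the condition $p<\frac d{d-\gamma}$ is written in the equivalent form $\frac1p+\frac\gamma d-1=\frac1{p+\epsilon}$ for some $\epsilon>0$. The following statements contain Theorems 1.1 and 1.2 of that paper. The second is our main concern.

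\begin{theorem}[Local well-posedness]\label{local}
Let $0<\gamma<d$ and let $X$ be as in \eqref{X}. Suppose that $\omega$ is a real polynomial of degree at most $2$, or that $\omega=\phi\circ h$, where $h\in C^\infty(\R^d\setminus\{0\})$ is positive and homogeneous of degree $\lambda>0$ and $\phi$ is real with
\[
|\phi^{(j)}(y)|\lesssim_j y^{m_1-j}\quad(y\ge1),\qquad |\phi^{(j)}(y)|\lesssim_j y^{m_2-j}\quad(0<y<1)
\]
for all $j\ge0$. Here $m_1,m_2>0$ and $m_1\lambda\le2$. Then for every $\psi_0\in X^N$ there is $T>0$, depending on $\psi_0$ only through its norm, such that each of \eqref{HF} and \eqref{RHF} has a unique solution in $C([-T,T],X^N)$.
\end{theorem}

\begin{theorem}[Global well-posedness]\label{global}
Let $\omega(\xi)=|\xi|^\alpha$ and $0<\gamma<\min\{\alpha,d/2\}$. Let $X$ be as in \eqref{X} and $\psi_0\in X^N$. Assume that either
\begin{itemize}
\item[(a)] $\alpha=2$, or
\item[(b)] $d\ge2$, $\frac{2d}{2d-1}<\alpha<2$, and $\psi_0$ is radial.
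\end{itemize}
Then each of \eqref{HF} and \eqref{RHF} has a unique solution $\psi\in C(\R,X^N)$. It belongs to $L^{4\alpha/\gamma}_{loc}(\R,L^{4d/(2d-\gamma)})$, has constant $L^2$ norm, depends continuously on $\psi_0$, and is radial in case {\rm(b)}.
\end{theorem}

The proof in \cite{BGO} follows the scheme that Carles and Mouzaoui \cite{CM} used in $L^2\cap\F L^1$. It has four stages: a contraction in $X$; a second contraction, based on inhomogeneous Strichartz estimates, that gives global $L^2$ solutions; a blow-up criterion linking the two; and a Gronwall argument for the $X$ norm. The closest later work is that of Bhimani, Hajaiej and Haque \cite{BHH}, who treat all the unweighted spaces $M^{p,q}\cap L^2$. They bring Strichartz norms into the local theory. Their local lifespan still depends on the $X$ norm, and their global argument again follows \cite{CM}.

We replace the four stages by one. For $R\ge1$ we give $X$ the equivalent norm
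\[
\|f\|_{Z_R}=\|f\|_{L^2}+R^{(\gamma-d)/2}\,\Big\|\big(1+\tfrac{|\eta|}R\big)^s\,\|\square_\eta f\|_{L^p}\Big\|_{L^q_\eta},
\]
where $\square_\eta$ localizes to frequencies near $\eta$. The linear and trilinear estimates hold in this norm with constants independent of $R$, and $\|f\|_{Z_R}\to\|f\|_{L^2}$ as $R\to\infty$. Picard iteration in $X$ therefore converges for a time that depends only on the mass. Since mass is conserved, the solution is global.

Multiplying a strong norm by a small constant is a known way to propagate regularity; see \cite[\S7]{DNY} and compare \cite[Theorem 4]{BT}. The splitting of $\widehat K$ that we use comes from \cite{CM}, and the unweighted trilinear estimate based on it is in \cite[\S2.2]{BHH}. What we add is the use of this device for the present problem, together with a coupling of the small constant to a dilation of the weight, which lets the same contraction handle $s>0$. The two linear estimates we need for \eqref{HF} are known. We include their proofs, so that Theorem \ref{global} rests only on textbook facts.

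\begin{Remark}
For $s>0$ the coupling does real work. The a priori bound in \cite[Lemma 4.2]{BGO} uses $\|Vf\|_X\lesssim\|V\|_{\F L^1}\|f\|_X$, and this fails for general $V$ when $s>0$, as $V(x)=e^{2\pi ix\cdot\xi}$ shows.
\end{Remark}

\begin{Remark}\label{empty}
If $\gamma<d/2$ then $\frac d{d-\gamma}<2$, so every space in Theorem \ref{global} has $p\le2$ and embeds in $L^2$. Case (b) of \cite[Theorem 1.2]{BGO} also lists $M^{p,1}_s\cap L^2_{rad}$ with $2<p<\infty$ and $\frac1p+\frac\gamma d-1=\frac1{p+\epsilon}$. No $p$ satisfies both conditions. Remark \ref{largep} shows that the conclusion nevertheless holds for these spaces when the second condition is dropped.
\end{Remark}

\subsection{Hartree-Fock equation with harmonic potential}
With a harmonic trap, the equations considered in \cite{BGO} are
\begin{equation}\label{HFHP}
i\partial_t\psi_k=(-\Delta+|x|^2)\psi_k+\sum_{l=1}^N(K*|\psi_l|^2)\psi_k+c\sum_{l=1}^N\big(K*(\overline{\psi_l}\psi_k)\big)\psi_l,\qquad\psi(0)=\psi_0,
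\end{equation}
with $c=1$ for the full system and $c=0$ for the reduced one. The same argument gives \cite[Theorem 1.3]{BGO}.

\begin{theorem}\label{harm}
Let $0<\gamma<\min\{2,d/2\}$, $1\le p\le q_\gamma$ and $\psi_0\in(M^{p,p})^N$. Then \eqref{HFHP} has a unique solution in $C(\R,(M^{p,p})^N)$, and this solution belongs to $L^{8/\gamma}_{loc}(\R,L^{4d/(2d-\gamma)})$.
\end{theorem}

Section \ref{prelim} contains the linear estimates and Section \ref{tri} the trilinear ones. Theorems \ref{local} and \ref{global} are proved in Section \ref{proofs}, and Theorem \ref{harm} in Section \ref{sec:harm}. The new part of the argument is Proposition \ref{key} and \S\ref{sec:global}.

\section{Preliminaries}\label{prelim}

\subsection{Notations}
We write $A\lesssim B$ for $A\le CB$. Constants may depend on the equation and on the exponents, but \emph{never on $R$ or $T$}. We abbreviate $\|\cdot\|_{L^p}$ to $\|\cdot\|_p$, write $p'$ for the conjugate exponent, and use the Euclidean norm on $\C^N$.

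The Fourier transform is $\F f(\xi)=\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$. Thus $\widehat K$ is a constant multiple of $|\xi|^{\gamma-d}$, and $\F(K*\rho)=\widehat K\hat\rho$ for $\rho\in L^1$. The space $\F L^1$, with norm $\|\hat f\|_1$, is a Banach algebra. Its norm is invariant under translations, modulations and dilations, and is dominated by the $C^{d+1}$ norm on functions supported in a ball of fixed radius.

\subsection{Modulation spaces}
Fix a smooth $\chi\ge0$, supported in the unit ball, with $\int\chi=1$. For $\eta\in\R^d$ put $\square_\eta f=\F^{-1}(\chi(\cdot-\eta)\hat f)$. For $s\ge0$ and $R\ge1$ define
\[
w(\xi)=w_R(\xi)=\Big(1+\frac{|\xi|}R\Big)^s,\qquad
\|f\|_{X_R}=\big\|\,w(\eta)\,\|\square_\eta f\|_p\,\big\|_{L^q_\eta}.
\]
The space $X=M^{p,q}_s$ consists of the tempered distributions with $\|f\|_X:=\|f\|_{X_1}<\infty$, and $M^{p,q}=M^{p,q}_0$. This is the usual definition, because $|\square_\eta f(x)|$ is the modulus of the short-time Fourier transform of $f$ with window $\F^{-1}\chi$. These are Banach spaces, invariant under conjugation and increasing in $p$ and $q$. Moreover $M^{2,2}=L^2$, and Schwartz functions are dense when $p,q<\infty$. See \cite[Chapters 11--12]{G}. Note that
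\[
w(\xi+\eta)\le w(\xi)w(\eta),\qquad R^{-s}\|f\|_X\le\|f\|_{X_R}\le\|f\|_X .
\]

\begin{Lemma}\label{basic}
{\rm(i)} $\|Vf\|_{X_R}\le\|w\widehat V\|_1\|f\|_{X_R}$.

{\rm(ii)} If $p,q\le2$, then $\|w\hat f\|_q\lesssim\|f\|_{X_R}$.
\end{Lemma}

\begin{proof}
(i) Multiplying $f$ by $e^{2\pi ix\cdot\xi}$ replaces $\|\square_\eta f\|_p$ by $\|\square_{\eta-\xi}f\|_p$, so it increases the norm by a factor of at most $w(\xi)$. Integrate against $\widehat V(\xi)\,d\xi$.

(ii) We have $q\le p'$, and $w\le2^sw(\eta)$ on the support of $\chi(\cdot-\eta)$. By the H\"older and Hausdorff-Young inequalities,
$\|\chi(\cdot-\eta)w\hat f\|_q\lesssim w(\eta)\|\square_\eta f\|_p$.
Now take the $L^q$ norm in $\eta$.
\end{proof}

\subsection{Estimates for unimodular Fourier multipliers}
Let $U(t)=e^{-it\omega(D)}$. Both lemmas of this subsection are known, and a reader who accepts them may go on to Section \ref{tri}. The first is due to B\'enyi, Gr\"ochenig, Okoudjou and Rogers \cite{BGOR} for $\omega=|\xi|^\alpha$, and to Deng, Ding and Sun \cite{DDS} in general.

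\begin{Lemma}\label{mult}
Let $\omega$ be as in Theorem \ref{local}, which includes $|\xi|^\alpha$ for $0<\alpha\le2$, and let $p,q<\infty$. Then $U(t)$ is a strongly continuous group on $M^{p,q}_s$, and $\|U(t)f\|_{X_R}\lesssim\|f\|_{X_R}$ for $|t|\le1$.
\end{Lemma}

\begin{proof}
Let $\zeta$ be a real smooth cutoff, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. By Young's inequality it suffices to bound $\zeta(\cdot-\eta)e^{-it\omega}$ in $\F L^1$, uniformly in $\eta$ and $|t|\le1$.

We can write $\omega=\omega_0+\omega_1$, where $\omega_0\in\F L^1$ and $\omega_1$ is real and smooth with bounded derivatives of every order $\ge2$. For a polynomial take $\omega_0=0$. Otherwise take $\omega_0=\zeta\omega$. The chain rule gives $|\partial^\mu\omega|\lesssim|\xi|^{m_1\lambda-|\mu|}$ for $|\xi|\ge1$, which is what $\omega_1$ requires. It also gives $|\partial^\mu\omega|\lesssim|\xi|^{m_2\lambda-|\mu|}$ for $0<|\xi|\le2$. After a dilation, the piece $(\zeta(2^j\cdot)-\zeta(2^{j+1}\cdot))\omega$ is therefore $O(2^{-jm_2\lambda})$ in $\F L^1$. Summing over $j\ge0$ gives $\omega_0\in\F L^1$.

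Multiplication by $e^{-it\omega_0}$ has norm at most $\exp\|\omega_0\|_{\F L^1}$ on $\F L^1$. In $\zeta(\cdot-\eta)e^{-it\omega_1}$ we may subtract from $\omega_1$ its first-order Taylor polynomial at $\eta$ without changing the $\F L^1$ norm, and the resulting function is uniformly bounded in $C^{d+1}$. This proves the estimate. For fixed $\eta$ the symbol $\zeta(\cdot-\eta)e^{-it\omega}$ is continuous in $t$ with values in $\F L^1$, so strong continuity follows by dominated convergence.
\end{proof}

The second lemma is a weak form of the homogeneous Strichartz estimate; see \cite{KT} for case (a) and \cite[Corollary 3.10]{GW} for case (b). We need neither an endpoint nor a scale-invariant estimate, so the proof is short. In case (b) it uses the decomposition into shells of \cite{Sh,GW}.

\begin{Lemma}\label{str}
Under the hypotheses of Theorem \ref{global} there are $a>2$ and $\frac{2d}{d-\gamma}<r<4$ such that
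\begin{equation}\label{S}
\|U(t)f\|_{L^a([-1,1],L^r)}\lesssim\|f\|_2
\end{equation}
for all $f\in L^2$ in case {\rm(a)}, and for all radial $f\in L^2$ in case {\rm(b)}.
\end{Lemma}

\begin{proof}
Put $r_\beta=\frac{2d}{d-\beta}$ and $u(t)=U(t)f$. It is enough to find one $\beta\in(\gamma,d)$ with
\begin{equation}\label{S2}
\|u\|_{L^2([-1,1],L^{r_\beta})}\lesssim\|f\|_2 .
\end{equation}
Indeed, if $\gamma<\beta_0<\min\{\beta,d/2\}$, then H\"older's inequality and $\|u(t)\|_2=\|f\|_2$ turn \eqref{S2} into \eqref{S} with $r=r_{\beta_0}$ and $a=2\beta/\beta_0$.

(a) Take $\gamma<\beta<\min\{2,d\}$. The kernel of $U(t)$ is $O(|t|^{-d/2})$, so by interpolation $U(t):L^{r_\beta'}\to L^{r_\beta}$ has norm $O(|t|^{-\beta/2})$. This is locally integrable in $t$. Hence \eqref{S2} follows from the $TT^*$ argument and Young's inequality in time.

(b) Take $\max\{\gamma,\frac{2d}{2d-1}\}<\beta<\alpha$. Suppose first that $\|f\|_2=1$ and that $\hat f$ is supported in $1\le|\xi|\le2$. In polar coordinates,
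\[
u(t,x)=\int_0^\infty e^{-it\sigma^\alpha}J(\sigma|x|)\varphi(\sigma)F(\sigma)\,d\sigma,\qquad\|F\|_2\lesssim1 .
\]
Here $\varphi\in C_c^\infty(0,\infty)$ is real and equals $1$ on $[1,2]$, and $J(|x|)$ is the Fourier transform of surface measure on the unit sphere. By \cite[Chapter VIII]{St},
\[
J(y)=\sum_\pm e^{\pm2\pi iy}b_\pm(y),\qquad|b_\pm^{(j)}(y)|\lesssim_j(1+y)^{-\frac{d-1}2-j}.
\]
For dyadic $\Lambda\ge1$ let $S=\{\Lambda\le1+|x|<2\Lambda\}$. Plancherel's theorem in $t$ gives $\|u(\cdot,x)\|_{L^2(\R)}\lesssim\Lambda^{(1-d)/2}$ for $x\in S$, so
\begin{equation}\label{shell1}
\|u\|_{L^2(\R,L^2(S))}\lesssim\Lambda^{1/2}.
\end{equation}
The map $F\mapsto u$, composed with its adjoint, has kernel $k(t-t',x,y)$, where
\[
k(t,x,y)=\int_0^\infty e^{-it\sigma^\alpha}J(\sigma|x|)J(\sigma|y|)\varphi(\sigma)^2\,d\sigma .
\]
For $x,y\in S$ this is a sum of four oscillatory integrals, with phases $-t\sigma^\alpha+2\pi\sigma(\pm|x|\pm|y|)$ and amplitudes that are $O(\Lambda^{1-d})$ in $C^2$. The second derivatives of the phases have size $|t|$, so van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} gives $|k|\lesssim\Lambda^{1-d}|t|^{-1/2}$. For $|t|\ge C\Lambda$ the first derivatives also have size $|t|$, and two integrations by parts give $|k|\lesssim\Lambda^{1-d}t^{-2}$. Hence $\int\sup_{x,y\in S}|k|\,dt\lesssim\Lambda^{3/2-d}$. By $TT^*$ and Young's inequality,
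\begin{equation}\label{shell2}
\|u\|_{L^2(\R,L^\infty(S))}\lesssim\Lambda^{3/4-d/2}.
\end{equation}
H\"older's inequality between \eqref{shell1} and \eqref{shell2} gives
\[
\|u\|_{L^2(\R,L^{r_\beta}(S))}\lesssim\Lambda^{\frac12-\frac{\beta(2d-1)}{4d}} .
\]
The exponent is negative, so we may sum over $\Lambda$ to get $\|u\|_{L^2(\R,L^{r_\beta})}\lesssim1$.

For general radial $f$, scaling shows that the frequencies $2^n\le|\xi|<2^{n+1}$ contribute $O(2^{n(\beta-\alpha)/2}\|f\|_2)$ to \eqref{S2}. This is summable over $n\ge0$. The frequencies $|\xi|<1$ contribute $O(\|f\|_2)$ by the Hausdorff-Young inequality.
\end{proof}

\section{Trilinear $M^{p,q}$ estimates}\label{tri}

Put $H(f_1,f_2,f_3)=(K*\rho)f_3$, where $\rho=f_1\overline{f_2}$. We begin with an estimate in the fixed norm of $X$, proved much as in \cite[\S3]{BGO}. It gives Theorem \ref{local}. In Theorem \ref{global} it is used only for uniqueness.

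\begin{proposition}\label{fixed}
If $0<\gamma<d$ and $X$ is as in \eqref{X}, then
\[
\|H(f_1,f_2,f_3)\|_X\lesssim\|f_1\|_X\|f_2\|_X\|f_3\|_X .
\]
\end{proposition}

\begin{proof}
Take $R=1$. If $p\le2$, then $X\hookrightarrow M^{p,q_\gamma}_s$. The Hardy-Littlewood-Sobolev inequality gives
\[
\|w\widehat K\hat\rho\|_1\lesssim\iint\frac{|w\hat f_1|(\xi)\,|w\hat f_2|(\eta)}{|\xi-\eta|^{d-\gamma}}\,d\xi\,d\eta\lesssim\|w\hat f_1\|_{q_\gamma}\|w\hat f_2\|_{q_\gamma},
\]
and Lemma \ref{basic} finishes the proof.

The case $p>2$, $q=1$ occurs only for $\gamma>d/2$. Since $f=\int\square_\eta f\,d\eta$, and $\square_\eta f\,\square_{\eta'}g$ has spectrum within distance $2$ of $\eta+\eta'$, we have
\begin{equation}\label{prod}
\|fg\|_X\lesssim\|f\|_{M^{\infty,1}_s}\|g\|_X .
\end{equation}
In particular $\|\rho\|_X\lesssim\|f_1\|_X\|f_2\|_X$. Next, $K\in L^1+L^{p'}$ because $\gamma p'>d$. So $\|K*\square_\eta\rho\|_\infty\lesssim\|\square_\eta\rho\|_\infty+\|\square_\eta\rho\|_p$, which gives $\|K*\rho\|_{M^{\infty,1}_s}\lesssim\|\rho\|_X$. Apply \eqref{prod} once more.
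\end{proof}

Now let $\gamma<d/2$, so that $X\hookrightarrow L^2$. For each $R\ge1$,
\[
\|f\|_{Z_R}=\|f\|_2+\delta\|f\|_{X_R},\qquad\delta=R^{(\gamma-d)/2},
\]
is an equivalent norm on $X$. Since $\|f\|_{X_R}\le\|f\|_X$,
\begin{equation}\label{limit}
\lim_{R\to\infty}\|f\|_{Z_R}=\|f\|_2\qquad\text{for every }f\in X .
\end{equation}

\begin{proposition}\label{key}
Let $0<\gamma<d/2$ and $\frac{2d}{d-\gamma}<r<4$, and let $X$ be as in \eqref{X}. Then, uniformly in $R\ge1$,
\[
\|H(f_1,f_2,f_3)\|_{Z_R}\lesssim\big(\|f_1\|_{Z_R}\|f_2\|_{Z_R}+\|f_1\|_r\|f_2\|_r\big)\|f_3\|_{Z_R}.
\]
\end{proposition}

\begin{proof}
Lemma \ref{basic}(i) and $\|V\|_\infty\le\|w\widehat V\|_1$ give $\|Vf_3\|_{Z_R}\le\|w\widehat V\|_1\|f_3\|_{Z_R}$. So we must bound $\|w\widehat K\hat\rho\|_1$. The function $\widehat K$ is in $L^1$ on the unit ball and in $L^{r/2}$ outside it, and $1<r/2<2$. By the H\"older and Hausdorff-Young inequalities,
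\begin{equation}\label{unw}
\|\widehat K\hat\rho\|_1\lesssim\|\rho\|_1+\|\rho\|_{r/2}\le\|f_1\|_2\|f_2\|_2+\|f_1\|_r\|f_2\|_r .
\end{equation}
If $s=0$ we are done. If $s>0$, then $q=1$ and $p<2$. On $|\xi|\le R$ we have $w\le2^s$, and \eqref{unw} applies. On $|\xi|>R$ we have $|\widehat K|\lesssim R^{\gamma-d}=\delta^2$. Hence, by Young's inequality and Lemma \ref{basic}(ii),
\begin{equation}\label{tail}
\int_{|\xi|>R}w\,|\widehat K\hat\rho|\,d\xi\lesssim\delta^2\|w\hat f_1\|_1\|w\hat f_2\|_1\lesssim\|f_1\|_{Z_R}\|f_2\|_{Z_R}.
\end{equation}
This proves the proposition.
\end{proof}

\section{Proofs of main results}\label{proofs}

For $\C^N$-valued $u,v,z$ put
\[
\NN(u,v,z)_k=\sum_{l=1}^N\big(c_1H(u_l,v_l,z_k)+c_2H(u_k,v_l,z_l)\big),
\]
with $(c_1,c_2)=(-1,1)$ for \eqref{HF} and $(c_1,c_2)=(-1,0)$ for \eqref{RHF}. Only the fact that $c_1,c_2$ are real will matter. Both systems take the form
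\begin{equation}\label{duh}
\psi=U(\cdot)\psi_0+B(\psi,\psi,\psi),\qquad B(u,v,z)(t)=-i\int_0^tU(t-\tau)\NN(u,v,z)(\tau)\,d\tau .
\end{equation}
We use the contraction principle as follows. Suppose that the real-trilinear map $B$ has norm at most $\varepsilon$ on a Banach space $E$, and that
\begin{equation}\label{small}
\|U(\cdot)\psi_0\|_E\le M,\qquad24\,\varepsilon M^2\le1 .
\end{equation}
Then the right side of \eqref{duh} maps the closed ball of radius $2M$ into itself with Lipschitz constant at most $\frac12$. It has a unique fixed point in that ball, and the fixed point is a Lipschitz function of $U(\cdot)\psi_0$.

\subsection{Local well-posedness for Hartree-Fock equations}

\begin{proof}[Proof of Theorem \ref{local}]
Take $E=C([-T,T],X^N)$ with $T\le1$. By Lemma \ref{mult} and Proposition \ref{fixed} we may take $M\lesssim\|\psi_0\|_X$ and $\varepsilon\lesssim T$, so \eqref{small} holds for small $T$.

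Suppose that two solutions in $C(I,X^N)$, on any interval $I$, agree at a time $t_0$. Near $t_0$ they lie in a common ball, on which the Duhamel map started at $t_0$ is a contraction if the time interval is short enough. So the set where they agree is open and closed in $I$, and they coincide.
\end{proof}

\subsection{Global well-posedness for Hartree-Fock equations}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{global}]
In case (b) we work with radial functions throughout; this class is preserved by $U(t)$ and by $\NN$. Let $a,r$ be as in Lemma \ref{str}, and fix $m>\|\psi_0\|_2$.

\emph{The lifespan depends only on $m$.} By \eqref{limit} we can choose $R$ with $\|\psi_0\|_{Z_R}<m$. For $I=[-T,T]$ with $T\le1$, let
\[
E=C(I,X^N)\cap L^a(I,L^r),\qquad\|u\|_E=\sup_{t\in I}\|u(t)\|_{Z_R}+\|u\|_{L^a(I,L^r)} .
\]
Lemmas \ref{mult} and \ref{str} and the unitarity of $U(t)$ on $L^2$ give $\|U(\cdot)f\|_E\le C\|f\|_{Z_R}$. Apply this bound under the integral in \eqref{duh}, using Minkowski's inequality. Proposition \ref{key} and H\"older's inequality in time then give
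\[
\|B(u,v,z)\|_E\lesssim\int_I\|\NN(u,v,z)(\tau)\|_{Z_R}\,d\tau\lesssim T^{1-2/a}\|u\|_E\|v\|_E\|z\|_E .
\]
No constant here depends on $R$. So \eqref{small} holds with $M=Cm$ and a time $T=T(m)>0$, and \eqref{duh} has a solution $\psi\in E$.

\emph{Mass is conserved.} We have $\NN(\psi,\psi,\psi)=\mathcal V\psi$, where the matrix
\[
\mathcal V=c_1\big(K*|\psi|^2\big)\,\mathrm{Id}+c_2\big(K*(\psi_k\overline{\psi_l})\big)_{k,l}
\]
is Hermitian because $K$ is real. Since $\mathcal V\psi\in L^1(I,L^2)$, the function $U(-t)\psi(t)$ is absolutely continuous in $L^2$, with derivative $-iU(-t)\mathcal V\psi$. Therefore
\[
\frac d{dt}\|\psi(t)\|_2^2=2\operatorname{Im}\langle\mathcal V\psi,\psi\rangle=0\quad\text{for almost every }t.
\]

Thus $\psi(\pm T)\in X^N$ and $\|\psi(\pm T)\|_2<m$. We may restart from $\pm T$ with a new $R$ and \emph{the same $T$}. Repeating this gives a solution in $C(\R,X^N)$.

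Uniqueness in $C(\R,X^N)$ was shown in the proof of Theorem \ref{local}. At each step the solution map is Lipschitz on the open set $\{\|f\|_{Z_R}<m\}$, which gives continuous dependence on compact time intervals. Finally, Lemma \ref{basic}(ii) and the Hausdorff-Young inequality give
\[
X\hookrightarrow L^2\cap L^{2d/(d-\gamma)}\hookrightarrow L^{4d/(2d-\gamma)} .
\]
So every function in $C(\R,X^N)$ lies in $L^{4\alpha/\gamma}_{loc}(\R,L^{4d/(2d-\gamma)})$.
\end{proof}

\begin{Remark}\label{largep}
Theorem \ref{global} also holds in $M^{p,1}_s\cap L^2$ for $2<p<\infty$ and $s\ge0$. Take $\delta=R^{\gamma-d/2}$. Only \eqref{tail} needs a new proof, and by Cauchy-Schwarz it follows from
\[
\|w\hat\rho\|_2\lesssim\|f_1\|_{X_R}\|f_2\|_2+\|f_1\|_2\|f_2\|_{X_R}.
\]
To see this, write $\rho=\iint\square_\eta f_1\,\overline{\square_{\eta'}f_2}\,d\eta'\,d\eta$. By symmetry we may restrict to $|\eta'|\le|\eta|$. The multiplier $\int_{|\eta'|\le|\eta|}\square_{\eta'}\,d\eta'$ has symbol in $[0,1]$. So the inner integral has $L^2$ norm at most $\|\square_\eta f_1\|_\infty\|f_2\|_2\lesssim\|\square_\eta f_1\|_p\|f_2\|_2$. Its spectrum lies in $|\xi|\le2|\eta|+2$, where $w\lesssim w(\eta)$, and integration in $\eta$ gives the claim. Since $M^{p,1}_s\cap L^2\hookrightarrow L^2\cap L^\infty$, Proposition \ref{key} replaces Proposition \ref{fixed} in the proof of uniqueness, and the space-time integrability is again automatic.
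\end{Remark}

\section{Well-posedness for Hartree-Fock equations with harmonic potential}\label{sec:harm}

\subsection{The propagator of the harmonic oscillator}
Let $U(t)=e^{-it(-\Delta+|x|^2)}$. We use two known facts.

First, $\|U(t)f\|_{M^{p,p}}\lesssim\|f\|_{M^{p,p}}$ for $1\le p<\infty$, uniformly in $t$ \cite[Theorem 5]{BBT}. The reason is that, for the window $e^{-|x|^2/2}$, the operator $U(t)$ acts on the modulus of the short-time Fourier transform by a measure-preserving linear map of phase space. Strong continuity on $M^{p,p}$ follows from the density of Schwartz functions.

Second, by Mehler's formula the kernel of $U(t)$ is $O(|\sin2t|^{-d/2})$.

\subsection{Proof of Theorem \ref{harm}}
The space $X=M^{p,p}$ is among those in \eqref{X}, and $s=0$, so the norm $\|\cdot\|_{X_R}$ does not depend on $R$. The first fact above therefore replaces Lemma \ref{mult}. By the second, the proof of Lemma \ref{str} in case (a) applies with the locally integrable function $|\sin2t|^{-\beta/2}$ in place of $|t|^{-\beta/2}$. Apart from unitarity on $L^2$, Section \ref{proofs} uses nothing else about $U(t)$. Its argument, with $(c_1,c_2)=(1,c)$ and $\alpha=2$, proves the theorem. \qed

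\end{document}
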